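# Plane Keller maps. Thirteen sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the plane Jacobian conjecture for maps with at most 13 sheets. It was known for at most 5 sheets. In the proof we estimate the self-intersection of the curve along which two sheets of the map collide. The Hodge index theorem bounds it from above. A lower bound comes from contributions hidden at singular points and at infinity, which are controlled by an Euler characteristic formula.

## 1. The result

A *Keller map* is a polynomial map $F=(P,Q):\mathbb C^2\to\mathbb C^2$ with nonzero constant Jacobian. Its *number of sheets* is
$$N=[\mathbb C(x,y):\mathbb C(P,Q)].$$
The plane Jacobian conjecture says that $F$ is an automorphism, or equivalently that $N=1$. We settle it for $6\le N\le 13$.

**Main Theorem.** *A Keller map of $\mathbb C^2$ with at most 13 sheets is an automorphism.*

**Commentary.** One inequality (Proposition 2.11) excludes all possible behaviours of $F$ at infinity except the following.

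(a) $N=9$ and the degrees are $48,64$. See Subsection 4.I.

(b) $N=12$ and the degrees are $56,140$. See Lemma 4.1.

(c) $N=8$ or $9$ and the degrees are $50,75$. See Subsections 5.I and 5.II.

(d) $N=10$ and the branch curve is parametrized by polynomials of degrees $14,21$. See Lemma 5.2.

Cases (a) and (c) are known to be impossible. We exclude (b) and (d) by hand.

The cases $N=2,3$ are treated by S. Orevkov in [Or1]. The case $N=4$ is due to A. Domrina and S. Orevkov [DoOr], [Do], and $N\le5$ to H. Żołądek [Zo]. We do not use these theorems. Counterexamples defined only near infinity exist [Or2], and A. Borisov [Bo] found a combinatorial model of a counterexample with 16 sheets. The conjecture was disproved in dimensions $\ge3$ in 2026 (see [Ga]). In the plane it remains open, and we make no claim for $N\ge14$.

We quote four results.

**(A)** ([Es], 10.2.1 and 10.2.21.) After composition with automorphisms, a non-invertible Keller map has the following *normal form*. There are coprime $m,n\ge2$ and integers $1\le a_0\le b_0$ such that $P$ contains the monomial $(x^{a_0}y^{b_0})^m$ and every monomial of $P$ divides it. The same holds for $Q$ with the exponent $n$.

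**(B)** ([Mo]; see [GGHV], Theorem 2.1.) A Keller map of degree $\le100$ is invertible.

**(C)** ([MiTs].) A smooth quasi-affine surface of logarithmic Kodaira dimension $-\infty$ contains an open set isomorphic to a cylinder (curve)$\,\times\,\mathbb C$ or to $(\mathbb C^2\setminus\text{finite set})/G$. Here $G\ne1$ is a finite linear group acting freely off the origin.

**(D)** (See [DiMo].) A primitive permutation group is doubly transitive in each of these cases:

- it has a subgroup which fixes a point and has exactly one nontrivial orbit (Jordan);
- its degree is prime and a nontrivial element fixes two points (Burnside);
- its degree is 8 or 12.

The tree of Puiseux discs used below is due to T. Moh [Mo], and the expression of $N$ through its leaves is in [Xu]. Forms of Lemma 2.4 appear in [Jo], [Mo], [GGV] and [Zo]. Formula (2.9) is Orevkov's [Or1]. The idea of applying the Hodge index theorem to a fibre product of coverings comes from Vik. Kulikov's work on the Chisini conjecture [Ku].

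Section 2 contains the estimates. Sections 3–6 apply them, each to one class of maps.

## 2. Estimates for Keller maps

**2.I. The tree of roots.** For a pair $P,Q$, let $\varpi:Y\to\mathbb C^2$ be the normalization of the $(P,Q)$-plane in $\mathbb C(x,y)$, and let $\Gamma\subset S_N$ be its monodromy group. To handle intermediate fields we allow more general pairs.

2.1. **Definition.** A pair $P,Q\in\mathbb C(x)[y]$ with nonzero constant Jacobian and $2\le N\le13$ is *admissible* if, for each $x_0\in\mathbb C$, the function $x-x_0$ vanishes on some unramified curve of $Y$.

Both members of such a pair depend on $y$. Otherwise one of them is linear in $y$ and the other is a function of $x$ without finite poles or critical points, so $N=1$. Hence their leading terms in $y$ are proportional to $(c(x)y^k)^m$ and $(c(x)y^k)^n$ with $\gcd(m,n)=1$. Subtracting powers of one member from the other, we arrange that $m,n\ge2$.

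A *disc* over $x=\infty$ is a substitution $y=\varphi(x)+\pi x^j$, where $\pi$ is a variable and $\varphi$ is a finite Puiseux sum with exponents $>j$. It defines a degree function $\deg$ on $\mathbb C(x,y)$, and we put $a=1+j$. Discs over $x_0\in\mathbb C$ are defined in the coordinates $1/(x-x_0)$, $-(x-x_0)^2y$.

Up to conjugation, the discs form a tree (see [FaJo]). At its top is the *root* $\deg_y$, where $a=1$. The Jacobian condition gives $a\le\deg P+\deg Q$, with equality iff the leading forms are independent.

Put $\lambda=\deg P/m$, and call $t=a/\lambda$ the *level*. Going down from the root, as long as $\lambda>0$ and $t<m+n$, we obtain inductively
$$P=x^{m\lambda}\rho(\pi)^m+\dots,\qquad Q=\mathrm{const}\cdot x^{n\lambda}\rho(\pi)^n+\dots\tag{2.2}$$
We follow the zeros of $\rho$ until $t=m+n$ (a *leaf*) or $\lambda=0$ (an *end*). A disc on the way where $\rho$ has at least two distinct zeros is a *vertex*. We omit those $x_0\in\mathbb C$ where the coefficients of $P,Q$ are regular and $c(x_0)\neq0$. The result is a finite tree $\mathcal T$.

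Along an edge, $k=\deg\rho$ and the number $\ell$ of conjugates are constant, and $d\lambda=k\,da$. So the integer
$$S=\ell(ka-\lambda)$$
is constant. Up to sign, it is the determinant of $\lambda,a$ in the value group of an irrational disc.

An edge is *major* if $S>0$ and *minor* if $S<0$. Downwards, the level grows on major edges and falls on minor ones. Below a minor edge all edges are minor, and $|S|/k$ does not decrease. Leaves terminate major edges, and ends terminate minor ones. The edges at the root have $S=\mathrm{ord}_{x_0}c-k$ over $x_0\in\mathbb C$, and $S=k-\deg c$ over $\infty$.

At a rational disc let $\delta$ be the denominator of $\ell j$, with $\ell$ taken from the edge above. Put $A=\ell\delta a$ and $\Lambda=\ell\delta\lambda$. These are integers, and $\gcd(A,\delta)=1$. The downward *directions* correspond to the values $z_0=0,z_1,\dots$ of $z=\pi^\delta$. If $k_i$ is the multiplicity of $\rho$ in the $i$-th direction, then
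$$\varepsilon_iS_i=k_iA-\Lambda,\qquad k=k_0+\delta\sum_{i>0}k_i,\tag{2.3}$$
where $\varepsilon_0=\delta$ and $\varepsilon_i=1$ for $i>0$. A direction with $k_i=0$ is *empty*.

2.4. **Lemma.** *(a) No edge has $S=0$.*

*(b) At a vertex $w$ of positive level there are $q\ge1$ nonzero directions, including all non-empty ones, such that $S_0+\dots+S_q=0$. The upper edge has $S=q\Lambda$ and $kA=(1+\delta q)\Lambda$. If $D$ is the sum of the positive $S_i$, then $qg\le D$ for every common divisor $g$ of $S_0,\dots,S_q$.*

*(c) For such $w$, some $G\in\mathbb C(P,Q)$ has $\deg G=t(w)\lambda$ along every path of valuations which leaves $w$ upwards and on which $\lambda>0$ and $t<t(w)$.*

*Proof.* The restriction of a rational disc to $\mathbb C(P,Q)$ is a disc $Q=\psi(P)+\theta P^\gamma$. Denote the leading coefficient of $\theta$ again by $\theta(\pi)$. Some power of it is rational in $\pi^\delta$. Comparing leading terms in $dP\wedge dQ=P^\gamma dP\wedge d\theta$, we get
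$$t=m(1+\gamma),\qquad\theta'=\mathrm{const}\cdot\rho^{-t}.$$
If $S=0$, this gives $\theta'=\mathrm{const}/\pi$ at a general rational disc of the edge, which is impossible.

Let $t>0$. Every zero of $\rho$ is then a zero or pole of $\theta$, with exponent $1-k_it$. All other zeros or poles of $\theta$ have exponent 1. The point $\pi=0$ is among these points: by symmetry if $\delta>1$, and after a shift of $\pi$ if $\delta=1$. Thus $\theta^{-\Lambda}=\mathrm{const}\cdot\prod_{i=0}^q(z-z_i)^{S_i}$.

The exponents of $\theta$ add up to $1+\delta q-kt$. If this sum were nonzero, it would equal $1-kt$, forcing $q=0$. So it is zero, and $\theta-\theta(\infty)$ has order $q$ in $1/z$. Since $\theta^{-\Lambda/g}$ has degree $D/g$ in $z$, we obtain (b).

A path as in (c) is mapped continuously to the tree of discs of the target. It starts in the open disc $\Omega$ of radius $P^\gamma$ around $\psi+\theta(\infty)P^\gamma$. It stays there, because the boundary point of $\Omega$ has level $t(w)$. We take $G=P/\sum(Q-\psi_i(P))^{-1}$, with the sum over the conjugates of $\psi$. ∎

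From now on, at such a vertex we consider only these $q+1$ directions. If $\delta=1$, we take the zero direction to be non-major.

2.5. **Definition.** Let $t_0=m+n$, let $t_1>\dots>t_p$ be the positive levels of vertices, and let $t_{p+1}$ be the level of the root. Let $L_i$ be the least common denominator of $t_0,\dots,t_i$. Let $\mathcal T_i$ be the component of $\{t<t_i\}$ containing the root.

By Lemma 2.4(c), $\lambda/L_i$ is the degree on $\mathcal T_i$ of an element of $\mathbb C(P,Q)$. So $L_i$ divides $k$, $S$ and $\Lambda$ there. We call $(k,S)/L_i$ the *type* of an edge. The $i$-th *state* is the list of types of the major edges between the levels $t_i$ and $t_{i+1}$. We write $M_i$ for the sum of their second entries.

At a vertex of level $t_i$ we henceforth divide $k_j,S_j,\Lambda$ by $L_{i-1}$. Equations (2.3) keep their form. Put
$$\tau=A/\Lambda=L_{i-1}t_i,\qquad e=\gcd(A,\Lambda),\qquad h=\Lambda/e=L_i/L_{i-1}.$$
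The numbers $\tau$ and $h$ are common to all vertices of this level. A major edge can cross the level without a vertex only if $h$ divides its type.

2.6. **Lemma.** *Let $(k',S')$ be the type of the edge above the vertex.*

*(a) $e$ divides all $S_j$, and $k'=(1+\delta q)e/A$, $S'=qe\le D$, $\gcd(k',S')\mid e$. In particular, $M_i\le M_{i-1}$.*

*(b) $h\ge2$.*

*(c) If $q=1$, with directions $(k,S)$ and $(k_-,-S)$, then $k'/S'=(k-k_-)/S$.*

*(d) If all non-major directions are empty and $z=0$ is one of them, then $\Lambda=s\delta$ and $D=s(1+u\delta)$, where $s=-S_0$ and $u\ge0$ is an integer.*

*(e) A state consisting of one edge $(1,S)$ is followed only by such states.*

*Proof.* Parts (a), (c) and (d) follow from (2.3) and Lemma 2.4.

If $h=1$, every non-major direction has $S_j=-\Lambda$, so it is empty and has $\varepsilon_j=1$. There are $D/\Lambda\ge q$ such directions. Then $\rho$ has only one zero, which proves (b).

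In (e) there is no minor edge at the next vertex, so (d) applies. Then $k'=\delta/h=e/s\le1$. ∎

**2.II. Leaves and ends.** At a leaf the leading coefficients $p_1,p_2$ of $P,Q$ have degrees $mk,nk$, and $mp_1p_2'-np_1'p_2$ is a nonzero constant. If $\delta>1$, exactly one of them vanishes at $0$. So, up to exchanging $m$ and $n$, we have $\delta\mid m$ and $\delta\mid nk-1$. Also $\gcd(\Lambda,\delta)=1$, since $A=(m+n)\Lambda$. Counting the poles of $Q$ on a generic curve $P=\mathrm{const}$, we get
$$N=\sum_{\text{leaves}}\Lambda\,\frac{mnk}{\delta},\qquad S=\Lambda\,\frac{(m+n)k-1}{\delta}.\tag{2.7}$$
Solving $\Lambda(m/\delta)nk\le13$ gives the following list.

2.8. **Lemma.** *The leaves with $k\ge2$ have the types below. The subscript is the contribution to $N$.*

| $\{m,n\}$ | types | $\{m,n\}$ | types |
|---|---|---|---|
| 2, 3 | $(2,3)_4,(2,6)_8,(3,7)_9,(5,8)_{10},(2,9)_{12}$ | 3, 8 | $(3,4)_9$ |
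| 2, 5 | $(3,4)_6,(3,8)_{12}$ | 3, 10 | $(2,5)_{12}$ |
| 2, 7 | $(4,5)_8$ | 3, 11 | $(4,5)_{12}$ |
| 2, 9 | $(5,6)_{10},(2,7)_{12}$ | 4, 7 | $(2,3)_8$ |
| 2, 11 | $(6,7)_{12}$ | 4, 11 | $(3,4)_{12}$ |
| 3, 4 | $(3,5)_9$ | 5, 9 | $(2,3)_{10}$ |
| 3, 5 | $(2,3)_6,(2,5)_{10},(2,6)_{12}$ | 6, 11 | $(2,3)_{12}$ |

*If there are several leaves, those with $k=1$ are:*

- *$(1,2i)_{3i}$ for $\{2,3\}$;*
- *$(1,2i)_{4i}$ and $(1,3)_6$ for $\{3,4\}$;*
- *$(1,3)_5$ for $\{2,5\}$, $(1,2)_5$ for $\{4,5\}$ and $(1,2)_6$ for $\{5,6\}$.*

*Every leaf has $S>k$, and $M_0\le10$.*

Let $\overline Y$ be the normalization of $V=\mathbb P(1,m,n)$ in $\mathbb C(x,y)$. Let $H$ be the pull-back of the line at infinity, so that $H^2=N/mn$. By (2.7), the components of $H$ are the leaves, with multiplicities $\Lambda$. We use Mumford's intersection numbers.

The surface $Y$ is the union of the cylinder over the omitted values of $x$ and of the curves given by the ends. The boundary of that cylinder in a resolution is a tree. Hence the ends are disjoint in $Y$ and homeomorphic to $\mathbb C$.

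The rest of $\mathcal T_0$ is contracted to one point $o$, the point $\pi=\infty$ of every leaf. Since $p_2^m/p_1^n$ has ramification index $(m+n)k-1$ at $\pi=\infty$, the local degree at $o$ is $M_0$. The other points of its fibre have local degrees $\Lambda$.

For an end $R$ put $r=\delta$ and $\mu=-A$. The substitution $x=\eta^{-\ell r}$, $\pi=\zeta$ makes $P,Q$ polynomials in $\eta,\zeta$ with Jacobian $\mathrm{const}\cdot\eta^{\mu-1}$. Near $\eta=0$ it identifies $Y$ with $\mathbb C^2/\mathbb Z_r$, where the group acts with weights $(1,-\mu)$.

Thus $\mu$ is the ramification index of $R$. The last edge has $k=rd$ and $|S|=\mu d$, where $d=H\cdot R$. In particular, *every end below a minor edge has $\mu\ge|S|/k$.*

Let $\nu(p)$ be the local degree of $\varpi$ at $p$, and put $c_R=\sum_{p\in R}(\nu(p)-\mu)\ge0$. The integral of $\nu$ with respect to the Euler characteristic equals $N$. Therefore
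$$\sum_R(\mu_R+c_R)\le N-1,\tag{2.9}$$
where one unramified end over each $x_0\in\mathbb C$ is left out.

Fix a level $t_c$ with $1\le c\le p$, and let $\mathcal R$ be the set of ramified ends of $\mathcal T_c$. Put
$$W=\sum_{R\in\mathcal R}(\mu-1)d,$$
which is a multiple of $L_c$. Let $C$ be the sum of $\mu$ over the ends over $x=\infty$ outside $\mathcal T_c$.

2.10. **Lemma.** *If $i\ge c$ and the $i$-th state consists of $j$ edges, then*
$$W\ge L_i\Big(\sum\big(S-\gcd(k,S)\big)+2(j-1)\Big).$$
*In particular, $W\ge L_{c-1}(q-1)\Lambda$ for each vertex of level $t_c$.*

*Proof.* We use the undivided numbers. At any vertex, count the upper edge with $-S$ and include the zero direction. Then $\sum(S+\Lambda)=2\Lambda$, and the same holds at the root.

There is a cyclic covering of the sphere of degree $\Lambda$ with $g=\gcd(k,S)$ points over each of these directions. At the root it is $\sqrt[k]{c(x)}$. At a vertex choose integers with $\alpha A-\beta\delta=1$. The monodromies are $k_i$ in the nonzero directions, $\alpha S_0-\beta k_0$ in the zero direction, and $\beta k-\alpha S$ for the upper edge $(k,S)$.

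The Euler characteristic of this covering is $\sum(S+g)$, and it is at most $2\min g$. So
$$\sum_{S<0}(|S|-g)\ge\sum_{S>0}(S+g)-2\min g.$$
Add these inequalities over $\mathcal T_i$. Empty directions contribute $0$, and an end contributes $(\mu-1)d$. Each merging of two major edges gains at least $2L_i$. ∎

**2.III. The curve of colliding sheets.** Put
$$K=\sum_{i=0}^{c}\frac{t_i-t_{i+1}}{L_iM_i(M_i-1)}-\frac{mn}{N(N-1)}.$$

2.11. **Proposition.** *Let $\Gamma$ be doubly transitive and $W>0$. Then either*
$$W^2K\le N-2-C,$$
*or $W\ge4L_c$ and $W^2K\le\frac32(N-3-C)$.*

Near a general point of $R\in\mathcal R$ there is a unique deck transformation $\vartheta$ which fixes $R$ and multiplies its normal bundle by $\exp(2\pi i/\mu)$. We first extend it along the whole of $R$.

Call $p\in R$ *special* if $\zeta(p)=0$ or $(P,Q)|_R$ is not immersive at $p$. Put $r_p=r$ if $\zeta(p)=0$, and $r_p=1$ otherwise. Centre $\zeta$ at $p$, and let $u,v$ be generic linear coordinates at $\varpi(p)$. Give $\zeta,\eta$ the weights $1,w_p$, where $w_p\ge0$ is least such that the initial form $u_0$ of $u$ contains a pure power $\zeta^b$.

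Take an orbifold chart $(\zeta_1,\xi)$ of this weighted blow-up, with $R=\{\xi=0\}$. In it, $u$ is a unit times a power of $\zeta_1$, and we absorb the unit into $\zeta_1$. The Jacobian then gives $v=v_1(\zeta_1)+\zeta_1^{j}\xi^\mu\cdot\mathrm{unit}$. So $\vartheta$ is holomorphic in this chart.

The same argument works at infinity, at the corner of $R$ with the disc where its last edge begins, since $P$ is a monomial times a unit there. If this disc has level $t_R$, it gives $1/\zeta$ and $\eta$ the weights $1$ and $r\kappa_R$, where
$$\kappa_R=\frac{1-kt_R}{r\mu}.$$
Thus $\vartheta$ is holomorphic near the strict transform $R'$, and
$$R'^2=-\kappa_R-\sum_p w_p/r_p.$$

2.12. **Lemma.** *If $\nu=\nu(p)>\mu$, then $(\mu-1)w_p\le r_p(\nu-1)$.*

*Proof.* Write $w=w_p>0$ and $r=r_p$. Subtract powers of $u$ from $v$ until the initial form $v_0$ is not proportional to a power of $u_0$. The process stops, because the weight $b'\ge b$ of $v$ satisfies $b+b'\le\mu w+1$. The weighted Bézout inequality gives $r\nu\ge bb'/w$, strictly if $u_0,v_0$ have a common factor.

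Suppose that $u_0,v_0$ are dependent. They are then powers, with coprime exponents $\ge2$, of a form of weight $g\ge w$, and $r\mid g$. So $12r\ge r\nu>6g$. Hence $w\le g=r$, which suffices.

Otherwise $b+b'=\mu w+1$, and the Jacobian of $u_0,v_0$ is $\mathrm{const}\cdot\eta^{\mu-1}$. So $u_0$ is square-free. Its term of highest degree in $\eta$ is therefore $\zeta^i\eta^j$ with $i\le1\le j$. We have
$$bb'/w=(\mu-1)w+B,\qquad B=1+(b-w)(b'-w)/w\ge1.$$
It remains to show that $B\ge r$ when $r>1$. By invariance, $r\mid b=i+jw$ and $r\mid j-\mu i$.

- If $j\ge3$, then $B>b\ge r$.
- If $j\le2$ and $i=1$, then $b'=(\mu-j)w$ and $B\ge\mu-j\ge r$.
- If $j\le2$ and $i=0$, then $r=j=2$, $w\ge1$ and $B\ge2$. ∎

2.13. **Lemma.** *Either $\sum_{\mathcal R}(\mu-1)\kappa\le\sum_{\mathcal R}\mu-1$, or $W\ge4L_c$ and $\sum_{\mathcal R}(\mu-1)\kappa\le\frac32\big(\sum_{\mathcal R}\mu-2\big)$.*

*Proof.* The first alternative holds if all $\kappa_R\le1$. Let $\kappa_R>1$. Then $t_R<0$, and we put $\alpha=-A$ at that vertex. By the undivided equations (2.3), $\Lambda=dg$ with $g$ an integer, and
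$$\varepsilon\mu=g+r\alpha,\qquad\kappa_R=\frac{\varepsilon}{rg}\le\frac{\alpha+1}{\mu}.$$
So $R$ lies in the zero direction, $\delta>rg$ and $\alpha\ge\mu+1$.

From that vertex go down in a nonzero direction, and afterwards take the zero direction whenever it is non-empty. We reach a *partner* in $\mathcal R$, with index $\mu'\ge\alpha+1\ge\mu+2$. Hence $W\ge4L_c$. Since $\mu+\mu'\le12$,
$$(\mu-1)(\kappa_R-1)\le(\mu-1)(\mu'-\mu)/\mu\le\mu'/2.$$
Different ends have different partners, and an end with least $\mu$ is not a partner. Summation gives the claim. ∎

*Proof of Proposition 2.11.* 1. Let $V_0=V$. For $1\le i\le c$, let $V_i\to V$ extract the image of a vertex of level $t_i$. Let $\overline Y_i$ be the normalization of $V_i$ in $\mathbb C(x,y)$. The connected set $\mathcal T_i$, without its ends, has a single centre $o_i\in\overline Y_i$.

*The local degree at $o_i$ is at most $M_i$.* Indeed, the level decreases on every branch leaving $\mathcal T_i$ outside $\mathcal T$. So the branches through $o_i$ over the extracted curve correspond to the edges of the $i$-th state. Each contributes the index of the value group of $\mathbb C(P,Q)$ at a nearby irrational disc. That group contains $\lambda/L_i$, and it contains $a=m(1+\gamma)\lambda$ by the proof of Lemma 2.4. So the index is at most $S/L_i$.

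2. Choose a normal model $Y'$ dominating all $\overline Y_i$. Near the curves $R'$ we take it as described above. Elsewhere we take it smooth, with normal crossings, and containing the major discs of levels $t_1,\dots,t_{c+1}$.

Define $f_i=\min\{1,(t_i-t)/(t_i-t_{i+1})\}$ on $\mathcal T_i$, and $f_i=0$ on the rest of $\mathcal T$. Extend it by constants to the branches leaving $\mathcal T$. Write $H=\sum\Lambda_EE$ on $Y'$, and put $\Phi_i=\sum f_i(E)\Lambda_EE$. Since $H$ is trivial on contracted curves,
$$\Phi_i^2=-\sum_{\{E,E'\}}\Lambda_E\Lambda_{E'}\big(f_i(E)-f_i(E')\big)^2\,E\cdot E'.$$
Adjacent curves on an edge satisfy $\Lambda_E\Lambda_{E'}|t(E)-t(E')|=|S|$. Therefore
$$\Phi_i^2=-\frac{L_iM_i}{t_i-t_{i+1}},\qquad\Phi_i\cdot R'=d.$$
For $i<j$ we have $\Phi_i=H$ near the support of $\Phi_j$, so these divisors are orthogonal.

For a special point $p$, let $\Psi_p$ be the exceptional part over $p$ of the pull-back of $R$. Then $\Psi_p\cdot R'=-\Psi_p^2=w_p/r_p$.

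3. The off-diagonal part of $\overline Y\times_V\overline Y$ is irreducible, by double transitivity. Let $Z\to Y'$ be the normalization of $Y'$ in its function field. It has degree $N-1$.

The graphs of $\vartheta,\dots,\vartheta^{\mu-1}$ are disjoint sections over a neighbourhood of $R'$. Let $\Delta\subset Z$ be the sum of the resulting copies of all the curves $R'$. Then
$$\Delta^2=\sum(\mu-1)R'^2,\qquad\Delta\cdot H=W.$$

Let $\widetilde\Phi_i$ be the part of the pull-back of $\Phi_i$ lying over $(o_i,o_i)$. Define $\widetilde\Psi_p$ over $(p,p)$ in the same way. These divisors are orthogonal to each other and to $H$, and
$$\widetilde\Phi_i^{\,2}\ge(M_i-1)\Phi_i^2,\qquad\widetilde\Phi_i\cdot\Delta=W,$$
$$\widetilde\Psi_p^{\,2}=-(\nu-1)\frac{w_p}{r_p},\qquad\widetilde\Psi_p\cdot\Delta=(\mu-1)\frac{w_p}{r_p}.$$

Add to $\Delta$ the multiples of these divisors which maximize the square, and call the result $\Theta$. By Lemma 2.12, the net loss at $p$ is
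$$(\mu-1)\frac{w_p}{r_p}\cdot\frac{\nu-\mu}{\nu-1}\le\nu-\mu.$$
Hence
$$\Theta^2\ge W^2\sum_{i=0}^c\frac{t_i-t_{i+1}}{L_iM_i(M_i-1)}-\sum_{\mathcal R}\big(c_R+(\mu-1)\kappa_R\big).$$
The Hodge index theorem gives $\Theta^2\le W^2mn/(N(N-1))$. Now apply (2.9) and Lemma 2.13. ∎

Put $\Xi=W^2$ if $W\le3L_c$, and $\Xi=\frac23W^2$ otherwise. This is an increasing function of the integer $W/L_c$. Proposition 2.11 implies
$$\Xi K\le N-2-C.\tag{2.14}$$

**2.IV. Critical vertices.** A vertex of positive level is *critical* if $S'\le k'$, while the major edges immediately below it have $S>k$. We write $s=-S_0$, and we write $\sigma$ for the numbers $-S_i$ of the other non-major directions.

2.15. **Lemma.** *Consider a critical vertex of level $t_c$, and let $L=L_{c-1}$.*

*(a) We have $q\ge2$, $2\le A<\delta\le h$ and $\Lambda\ge\delta s$. Each major edge $(k,S)$ below the vertex lies in a nonzero direction, and $1\le s<k$. Moreover $\Lambda=kA-S$ and $\sigma\equiv-S\pmod A$.*

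*(b) If $k=2$, then $s=1$ and $h=\Lambda=S+2\sigma$, where $\sigma=A-S$, and the minor edges have type $(1,-\sigma)$. If there is one major edge, then $\sigma\mid S-1$ and $W\ge(3S-2)L$.*

*(c) We have $\Xi\ge96L^2$, unless there is one major edge and it is of one of these types:*

- *$(2,3)$, or $S\in\{8,10\}$, where $\Xi\ge49L^2$;*
- *$(4,5)$ or $(5,7)$, where $\Xi\ge36L^2$;*
- *$(3,5)$ with $(A,\Lambda,q)=(3,4,2)$ and $(k',S')=(3,2)$, where $\Xi\ge16L^2$.*

*Proof.* By Lemma 2.6(c), $q\ge2$. Since $S'/k'=qA/(1+\delta q)$, we get $A\le\delta$. If $A=1$, or if a major edge lies in the zero direction, then (2.3) gives $S<k$. So $2\le A<\delta$ and $s\ge1$. Next, $kA>\Lambda\ge\delta s$ and $e\mid s$. This proves (a), and (b) follows from (2.3).

For (c) we may assume $(q-1)\Lambda\le9$. Otherwise Lemma 2.10 and $h\ge3$ give $\Xi\ge96L^2$.

If $\Lambda=3$, then $A=2$, $s=1$, $q=3$ and $\sigma\in\{1,3\}$. We get $(4,5)$ or $(5,7)$.

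If $\Lambda=4$, then $A=3$, $\delta=4$ and $q=2$. We get $(3,5)$.

If $5\le\Lambda\le9$, then $q=2$, there is one major edge, and $A\mid2\Lambda+s$.

- For $s=1$ this forces $\Lambda=7$, with the types $(2,3),(3,8),(4,5),(5,8)$.
- For $s\ge2$ and $A\ge3$ we get $\Lambda=8$, with the types $(5,7),(6,10)$.
- For $s\ge2$ and $A=2$ we get $\Lambda\in\{6,8\}$ and $S\in\{8,10\}$.

Here $W\ge\Lambda L$. When $\Lambda=6$, the new type is $(7,4)$ with $h=3$, so $W\ge9L$. ∎

2.16. **Lemma.** *At a vertex with $\tau>1$ there is no minor edge, and some major edge lies in a nonzero direction. Its type satisfies $3(k-1)<S$. If this type is in the table of Lemma 2.8, then $(k,S;\Lambda)$ is one of*
$$(2,5;3),\quad(2,6;4),\quad(2,7;3\text{ or }5),\quad(2,9;5\text{ or }7),\quad(3,7;2).$$
*If, in addition, it is the only major edge, the transition is one of*
$$(2,6)\to(1,2),\qquad(2,7)\to(2,3)\ \ (\tau=\tfrac53),\qquad(3,7)\to(3,4)\ \ (\tau=\tfrac32).$$

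*Proof.* We have $2\le\Lambda=kA-S<A$ and $\Lambda\nmid A$. For the last statement use Lemma 2.6(d). ∎

For a Keller map in normal form, the only major edge at the root has $k=b_0$ and $S=b_0-a_0$, so $0<S<k$. We call it the *top edge*. By Lemma 2.6(e), no state then consists of a single edge $(1,S)$.

2.17. **Lemma.** *For a Keller map in normal form, let the $c$-th state be one edge $(S+1,S)$ with $S=2$ or $3$. Then it is the top edge, or $W\ge SL_c$.*

*Proof.* Consider the next vertex. It has $\tau<1$.

If $S'\nmid k'$, Lemma 2.10 gives the claim unless $S=3$ and $h=S'=2$. In that case $\Lambda=2$ and $A=1$, contradicting (2.3).

If $S'\mid k'$, then $q=1$, and $k'=S'$ by Lemma 2.6(c). Vertices with $q=1$ do not increase $k/S$. So a later vertex has $q\ge2$, and $W\ge4L_c$. ∎

**2.V. Scheme of the proof.** In Section 3 we exclude admissible pairs with $N\le6$ and primitive $\Gamma$. We deduce that a counterexample to Main Theorem has doubly transitive monodromy.

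In Sections 4–6, $F$ is such a counterexample in normal form. We take for $t_c$ the greatest level of a vertex with $S'\le k'$. This level exists because the top edge has $S<k$. The vertex is critical, so $W>0$.

Starting from the leaves, we then follow the states until (2.14) fails. Unless more terms are displayed, we bound $K$ from below by keeping only the term $i=0$ of its sum. Such a bound is strict.

## 3. Pairs with at most six sheets

If $\Gamma$ is primitive and all leaves have $\Lambda=1$, then $\Gamma$ is doubly transitive by (D). Indeed, the local monodromy group at $\varpi(o)$ is transitive on $M_0$ sheets and fixes the other $N-M_0>0$.

3.1. **Lemma.** *There is no admissible pair with $N\le6$ and primitive $\Gamma$.*

*Proof.* The function $c(x)$ is a polynomial, since over a pole all ends would be ramified.

Suppose that an edge at the root over some $x_0\in\mathbb C$ is major. Then the unramified end over $x_0$ lies below a minor edge with $|S|\le k$, which leaves a vertex of positive level. If there is no such $x_0$, the edge over $\infty$ is major and has $S\le k$.

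So some vertex of positive level has $S'\le k'$, or has a minor edge with $|S|\le k$. Take one of greatest level $t_c$, and put $L=L_{c-1}$. The major edges below it have $2\le k<S\le4$.

We claim that $\Xi\ge25L^2$. For a critical vertex this follows from Lemma 2.15. Otherwise there is a minor edge $(k_-,-\sigma)$ with $\sigma\le k_-<k<S$, so $q\ge2$. From $(k-k_-)A\ge S+\sigma$ we get $A\ge3$. Then $\Lambda\ge k_-A+\sigma\ge4$. Equality would give $\varepsilon S=3k-4$, which is impossible. So $W\ge5L$, proving the claim.

By Lemmas 2.6(e) and 2.8 there are two possibilities, and in both all leaves have $\Lambda=1$.

- There is one leaf, $(2,3)$ or $(3,4)$. Then $t_1<1$ and $K>\frac16$.
- There are two leaves $(1,2)$. Then $t_1=1+2/\Lambda\le\frac53$, $K>\frac7{90}$ and $L\ge2$.

In both cases $\Xi K>4$, contrary to (2.14). ∎

3.2. **Lemma.** *A Keller map with $2\le N\le13$ has $N\ge7$ and doubly transitive monodromy.*

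*Proof.* Suppose that $\Gamma$ is imprimitive. A minimal intermediate field then has degree at most 6 over $\mathbb C(P,Q)$. Let $U$ be the unramified locus in the normalization of $\mathbb C^2$ in this field. The map $F$ factors through $U$, so (C) applies to $U$.

The second alternative of (C) would give a $G$-invariant polynomial map of $\mathbb C^2$ which is unramified off a finite set, hence everywhere. This is impossible at the origin.

So $U$ contains a cylinder over a rational curve. Choose coordinates $x_1,y_1$ on it with $dP\wedge dQ=dx_1\wedge dy_1$. Since $U$ has no nonconstant units, at most one value of $x_1$ is not taken on a curve of $U$. We move this value to $\infty$. The result is an admissible pair contradicting Lemma 3.1.

Thus $\Gamma$ is primitive, and $N\ge7$ by Lemma 3.1. Suppose that some leaf has $\Lambda>1$. Since $\gcd(\Lambda,\delta)=1$, it contributes $8$, $9$ or $12$ to $N$, and it contributes $9$ only if $k=1$. Hence $N\in\{8,11,12,13\}$. For $N=11$ or $13$, a meridian of the branch curve fixes at least $N-M_0\ge2$ sheets. Now apply (D). ∎

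## 4. Maps with $\{m,n\}\neq\{2,3\}$

In this section and the next, all leaves have $k\ge2$. Here Lemma 2.16 gives $t_1<1$, except for the transition $(2,7)\to(2,3)$. We put $L=L_{c-1}$.

**4.I. The case $M_0\le7$.** If $M_0\le4$, then $\Xi\ge49$ and $K>\frac12$, which is impossible.

If $M_0=5$ and $L\ge2$, then $\Xi\ge64$.

If $M_0=6$ or $7$ and $L\ge2$, then $\Xi\ge144$. Indeed, the type $(3,5)$ with $L=2$ would need $e=1$ and $\Lambda=2$ at the first level. There $A=1$ gives $S<k$, and $A\ge3$ is excluded by Lemma 2.16.

If $L=1$, we apply Lemma 2.15 to the leaves. For two leaves $(2,3)$ below different vertices we use instead Lemma 2.10, which gives $W\ge4h\ge20$. The resulting bounds are:

| $\{m,n\}$ | $N$ | $M_0$ | $K>$ | $\Xi\ge$ |
|---|---|---|---|---|
| 3, 5 | 10 | 5 | 11/60 | 64 |
| 3, 10 or 3, 11 | 12 | 5 | 1/3 | 36 |
| 2, 7 (for $L\ge2$) | 8 | 5 | 3/20 | 64 |
| 2, 7 (for $L=1$, where $t_1\le2/3$) | 8 | 5 | 1/6 | 36 |
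| 3, 4 | 9 | 5 | 2/15 | 64, with one exception |
| 2, 9 | 10 | 6 | 2/15 | 96 |
| 3, 5 | 12 | 6 | 79/660 | 96 |
| 2, 11 | 12 | 7 | 5/42 | 96 |
| 2, 9 | 12 | 7 | 17/198 | 144 |

In each row $\Xi K>N-2$. The exception is the transition $(3,5)\to(3,2)$, with $c=1$, $L_1=4$ and $W=4$. By Lemma 2.17 the new edge is the top edge. So $(a_0,b_0)=(4,12)$ and the degrees are $48,64$, contrary to (B).

**4.II. The case $M_0=8$.** Here $\{m,n\}=\{2,5\}$, $N=12$, and the leaves are $(3,8)$ or twice $(3,4)$. We have $K>\frac{29}{924}$, so $\Xi\ge319$ is impossible. We examine the first level, where $\frac13<\tau<1$.

**Case A:** $h\ge5$. If the level is not critical, then $\Xi\ge400$. So let $c=1$.

Two edges $(3,4)$ below different vertices give $W\ge10+3h\ge25$. Below a common vertex they give $q\ge3$ and $\Lambda=3A-4$. Then:

- $A\ge5$ gives $W\ge22$ and $\Xi>319$;
- $A=4$ is impossible, since $e\le s\le2$;
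- $A=3$ gives $s=1$ and $\sigma=5,2$, so $\Xi\ge225$, $C\ge2$ and $K>0.038$, contrary to (2.14).

For the edge $(3,8)$ we have $\Lambda=3A-8$ with $A\ge5$. Lemma 2.15(a) excludes $A=6,7,8$, and $A\ge9$ gives $\Xi\ge361$.

There remains $A=5$, $\Lambda=\delta=7$, with new type $(3,2)$. Since $t_2<\frac17$,
$$K>\tfrac{11}{98}+\tfrac2{49}-\tfrac5{66}>0.077.$$
So $W<14$, and Lemma 2.17 gives $(a_0,b_0)=(7,21)$. This is excluded in Lemma 4.1.

**Case B:** $h\le4$. Then $\tau\in\{\frac12,\frac23,\frac34\}$, and (2.3) forces $e=S$.

A vertex with one major edge has $q=1$ and $k_-\le1$. The value $k_-=0$ would give $\delta=2$ with $A$ even. So if all vertices are of this kind, then $C\ge8$ and $\Xi\ge196$, contrary to (2.14).

Otherwise two edges $(3,4)$ merge into $(3,8)$ at $t_1=\frac12$. We repeat the analysis for this edge. It gives $\Xi\ge4\cdot196$, except for the vertex with $A=5$. For that vertex $\Xi\ge196$, $t_2=\frac5{14}$ and $t_3<\frac1{14}$. Hence
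$$\Xi K>196\left(\tfrac{13}{112}+\tfrac1{784}+\tfrac1{98}-\tfrac5{66}\right)>10.$$

4.1. **Lemma.** *The case left over in Case A does not occur.*

*Proof.* Let $m=2$ and $n=5$. Exchange the roles of $x$ and $y$. The edge over $y=\infty$ has $(k,S)=(7,-14)$, and by Lemma 2.4(c) it does not branch. So we have a chart
$$y=1/\eta,\qquad x=\varphi(\eta)+\zeta\eta^3,\qquad\deg\varphi\le2,$$
in which $P,Q$ are polynomials with Jacobian $\mathrm{const}\cdot\eta$.

After a translation of $y$, the critical vertex gives $x,y$ the weights $7,-2$. It therefore gives $\zeta,\eta$ the weights $1,2$. After scaling, the leading form of $P$ is $\zeta^2(\eta-\zeta^2)^6$.

Normalize the leaf by $\deg x=35$. Then $a=14$, $\deg P=4$, $\deg Q=10$, $\deg\zeta=5$ and $\deg\eta=10$. Up to relative degree $-11$, both $\zeta$ and $\eta$ are Laurent series in $x^{-1/7}$. So some $\xi=\eta-\zeta^2-c_1\zeta-c_0$ has degree $\le-1$.

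Since $a\le\deg\eta+\deg\zeta+\deg\xi$, the leaf is the monomial valuation in $\zeta,\xi$ with weights $5,-1$. Shift $\zeta$ so that $c_1=0$. The two systems of weights show that $Q$ has degree 5 in $\zeta$, and that
$$P=X^2+f(\xi),\qquad X=\xi^3\zeta+g(\xi).$$
Here the exponents of $g$ lie in $[-2,3]$, and $f+g^2\in\mathbb C[\xi]$.

After scaling $Q$, the Jacobian condition reads
$$2XQ_\xi-f'Q_X=\xi^{-9}(X-g)^2+\xi^{-3}(\xi+c_0).$$
Write $Q=\sum q_i(\xi)X^i$. The coefficients of $X^6,X^4,X^2$ give $q_1=\Pi(f)-\xi^{-8}/16$, where $\Pi$ is quadratic with leading coefficient $\beta\ne0$. The constant term gives
$$-f'q_1=\xi^{-9}g^2+\xi^{-3}(\xi+c_0).$$

The right side is asymptotic to $\xi^{-2}$ at infinity. So $f=\sum_{i=0}^4f_iu^i$, where $u=1/\xi$, and $f_1\ne0$. As $u\to\infty$, the equation becomes
$$\frac{df}{du}\Big(\Pi(f)-\frac{u^8}{16}\Big)+u^7f=O(u^7).$$
Let $j\le3$ be the largest index with $f_j\ne0$. If $f_4=0$, the coefficient of $u^{7+j}$ is $(1-j/16)f_j\ne0$. If $f_4\ne0$, the coefficient of $u^{11}$ gives $\beta f_4^2=-3/16$. The coefficient of $u^{7+j}$ is then $-(2+j)f_j/4\ne0$. Both are contradictions. ∎

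## 5. Maps with $\{m,n\}=\{2,3\}$

By Lemma 2.8, $N\in\{8,9,10,12,13\}$. We take $m=2$ and $n=3$.

**5.I. The case $N=8$.**

5.1. **Lemma.** *Let $i<c$, and let the $i$-th state be $(2,6)$ or twice $(2,3)$. Then $\Xi\ge256L_i^2$, unless two edges merge into $(4,3)$ at the next level, with $\tau=\frac45$. In that case $\Xi\ge100L_i^2$.*

*Proof.* At the next level $\frac12<\tau<1$, so $h\ge3$.

Suppose that this level is not critical. Then $\Xi\ge16h^2L_i^2$, which suffices for $h\ge4$. For $h=3$ we have $3\mid e$, so the new $S$ are multiples of 3. Lemma 2.15(c) then gives $\Xi\ge441L_i^2$.

Suppose that it is critical. The edge $(2,6)$ gives $W\ge16L_i$ with $h\ge8$. Two different vertices give $W\ge20L_i$. A common vertex has $q\ge3$, and 5 is a sum of terms equal to $\sigma$ or to $\Lambda=3+2\sigma$. So either $\Lambda\ge9$, or $\Lambda=5$ and $q\in\{3,7\}$. Only $\Lambda=5$, $q=3$ is exceptional. ∎

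Since $K>\frac{11}{420}$, only the exceptional vertex is possible. Then $K>\frac{23}{700}$, so $W<15$. Lemma 2.17 gives $(a_0,b_0)=(5,20)$. The degrees are $50,75$, contrary to (B).

**5.II. The case $N=9$.** The leaf is $(3,7)$, and $K>(3-2t_1)/84$.

A vertex with $e=7$ has $q=1$. The value $k_-=2$ produces the type $(1,7)$. The value $k_-=1$ gives $C\ge7$, which together with $W>0$ contradicts (2.9). So such a vertex reproduces $(3,7)$, and it has $\tau\le\frac12$.

Consider the first vertex with $e=1$. Assume for the moment that its level is $t_1$.

**Case A:** $\tau=\frac32$. The new type is $(3,4)$, so $\Xi\ge196$ and $t_2<\frac12$. The term $i=1$ gives $K>\frac1{24}$, so $\Xi K>7$.

**Case B:** the major edge lies in the zero direction. Then $\tau<1$ and $7\delta<2\Lambda$, so $\Lambda\ge8$. The vertex is not critical. Hence $\Xi\ge1024$ and $\Xi K>7$.

**Case C:** $\Lambda=3A-7$ with $A\ge4$. Here $K>\frac1{60}$.

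If the vertex is not critical, then $\Xi\ge16\Lambda^2$. For $\Lambda=5$ we also have $C\ge1$, by Lemma 2.6(d). So (2.14) fails.

If it is critical, Lemma 2.15(a) leaves:

- $A\ge8$, with $\Xi\ge289$ and $C\ge3$;
- $A=5$ and $\sigma=3,3$, with $\Xi\ge256$ and $C\ge6$;
- $A=4$ and $q=7$, with $\Xi\ge600$;
- $A=4$ and $q=3$, with new type $(4,3)$ and $\Xi\ge100$.

The first three contradict (2.14). In the last one $K>\frac1{60}+\frac1{50}$, so $W<15$. As in 5.I, the degrees are $50,75$.

Finally, if a vertex with $e=7$ comes first, then all these bounds for $\Xi$ are multiplied by at least 4. Also $K>\frac1{42}$, so $\Xi K>7$.

**5.III. The case $N=10$.** The leaf is $(5,8)$, and $K>(19-15t_1)/840$.

At the first vertex $\Lambda\ge7$ and $\tau<\frac12$. In a nonzero direction this follows from $\Lambda=5A-8$. In the zero direction $0<\Lambda-A=4(A-2\delta)$, so $\Lambda\ge9$ and no direction is empty. Then $\tau\ge\frac12$ would give $C\ge8$, contrary to (2.9). Consequently $\Xi\ge585$ is impossible.

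**Case A:** the first vertex is not critical. If $h\ge7$, then $\Xi\ge784$. If $h\le6$, then $e$ and the new $S$ are even, so $\Xi\ge49h^2$. This leaves $h=3$, where $A=4$ and $\Lambda=12$. By Lemma 2.6(d) there is then a minor edge, and it has $|S|\ge4$ and $k\le2$. So $C\ge2$, while $\Xi K>441/60>6$.

**Case B:** it is critical. The value $A=4$ contradicts Lemma 2.15(a).

For $A\ge5$ we have $K>0.0173$. Either $\Xi\ge484$, or $A=5$ and $q=2$. In the latter case $\sigma=7$, $C\ge4$ and $\Xi\ge289$. Both contradict (2.14).

For $A=3$ we have $\Lambda=7$, $s=1$ and $\sigma\in\{1,4,7\}$, and $K>\frac{11}{735}$. If $q>2$, then $q\ge5$, $\Xi\ge522$ and $C\ge1$, contrary to (2.14).

So $q=2$. The new type is $(5,2)$ or $(3,2)$, and every ramified end belongs to $\mathcal R$. Since $t_2<\frac17$, we get $K>\frac{11}{735}+\frac1{49}$. Hence $W=7$ or $14$.

5.2. **Lemma.** *This case does not occur.*

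*Proof.* The divisor $H$ is a reduced rational curve $E$ with $E^2=\frac53$. At $o$ it is Cartier and unibranch.

Near $o$, the preimage of a small disc parallel to the line at infinity has 8 sheets and connected boundary. Its Euler characteristic $8-W$ is therefore odd. So $W=7$, and this preimage is a disc. By [BuGr], $E$ is smooth at $o$, and hence so is $\overline Y$. There is just one ramified end $R$, with $\mu=2$ and $d=7$.

The only singular point of $\overline Y$ on $E$ is $\pi=0$, a cyclic quotient point of order $\delta=3$. On the minimal resolution, $E^2$ is an integer equal to $\frac53-\frac13$ or $\frac53-\frac23$. So $E^2=1$ and
$$H=E+\tfrac23E_1+\tfrac13E_2,\qquad E_1^2=E_2^2=-2.$$

The system $|E|$ maps the resolution birationally onto $\mathbb P^2$. Choose new affine coordinates $x,y$ in which $E$ is the line at infinity, $E_1=\{x=0\}$ and $o=(1:0:0)$. Then
$$P=\sum_{i=-1}^2p_i(y)x^i,\qquad Q=\sum_{i=-2}^3q_i(y)x^i.$$

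The line $E_1$ is blown up three times, say $n_j$ times over $y=y_j$. The last curve over $y_j$ is the monomial valuation with $\mathrm{ord}\,x=n_j$ and $\mathrm{ord}(y-y_j)=1$. One of these curves, say the one over $y_0$, is $E_2$. On all of them $P$ is regular. So is $Q$, apart from at most a simple pole on $E_2$. Hence $p_{-1},q_{-1},q_{-2}$ are divisible by the quadratic polynomial
$$f=(y-y_0)^{-1}\prod(y-y_j)^{n_j}.$$

Write $dP\wedge dQ=J\,dx\wedge dy$. Then $J$ has degree 3, and $J=J_7/x^4$, where $J_7$ is the equation of the septic $R$. At $o$, the expansion of $y/x$ along $R$ has a single characteristic exponent $-j/7$.

The discs of radius $x^{1-\beta}$ around this branch have level $5-8\beta$ and $|S|=8$ for $\beta<j/7$. Just beyond that, $|S|=14$. The number $|S|$ is a determinant in the value group, so it does not depend on coordinates. Thus the break occurs at our vertex of level $\frac37$, and $j=4$.

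So $y\sim\mathrm{const}\cdot x^{3/7}$ on $R$. It follows that the coefficient of $x^{-1}$ in $J$ is a nonzero constant. But this coefficient is the $y$-derivative of the coefficient of $x^{-1}$ in $QP_x$, which equals
$$2p_2q_{-2}+p_1q_{-1}-p_{-1}q_1.$$
This polynomial has degree 1 and is divisible by $f$, which is absurd. ∎

**5.IV. The case $N=12$.** The leaves are $(2,9)$, or $(2,6)$ and $(2,3)$, or three times $(2,3)$.

By Lemma 2.16, $t_1>1$ would require $(2,6)$ and $(2,3)$ to share a vertex with $\Lambda=4$ and $4\mid9$. So $\frac12<t_1<1$. Hence $h\ge3$, all edges meet vertices at the first level, and the minor edges there have $k=1$. Since $K>\frac1{99}$, it suffices to show that
$$\Xi\ge99(10-C).$$

**Case A:** the first level is not critical.

Let $h=3$. Then $e=S$, the minor edges have $|S|=e$, and the empty directions have $|S|=3e$. So either $C\ge9$ and $\Xi\ge144$, or three edges merge into $(2,9)$ and $\Xi\ge1296$.

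Let $h\ge4$. If $L_{c-1}\ge8$, then $\Xi\ge1024$. So assume $c=2$ and $h\le7$.

The types $(3,5),(4,5),(5,7)$ could arise only with $e=1$ and $(A,\Lambda)=(4,5)$ or $(5,7)$. Then $k'A=1+\delta q$ forces $A=4$ and $\delta=3$, contradicting (2.3) in the zero direction. So $\Xi\ge49h^2$, which suffices for $h\ge5$.

For $h=4$ we have $\varepsilon S=2e$. The new $S$ are multiples of 3, and by Lemma 2.6(c) the type $(2,3)$ does not arise. So $\Xi\ge96\cdot16$.

**Case B:** the first level is critical. We use Lemma 2.15(b).

Let $h>5$. If there is one vertex, its only empty direction is $z=0$, so $C\ge8$ and $W\ge21$. If there are several vertices, then $W\ge4h$, which suffices for $h\ge10$. The remaining values are $h=8$, where $W\ge40$, and $h=7$. For $h=7$ the empty directions take at most a third of $D$ at each vertex, so $C\ge6$ and $\Xi\ge522$.

Let $h=5$. The non-major directions have $|S|=e$ or $5e$. A single vertex has $q\ge7$ and $C\ge3$. Several vertices all have $q\ge3$, and $C\ge2$. In both cases $W\ge30$ and $K>\frac{17}{1320}$. Thus $W^2K>\frac{21}2$, contrary to Proposition 2.11.

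**5.V. The case $N=13$.** The leaves are $(3,7)$ and $(2,3)$. Both meet vertices at the first level. By Lemma 2.16, $t_1>1$ would give $3\delta=4$. So $\frac12<t_1<1$ and
$$K>(20-13t_1)/1170.$$
By (2.3), a vertex whose only major edge is $(2,3)$ has $q=2$ only when $h=7$. Otherwise it has $S'-\gcd(k',S')=2$. In each case below, Proposition 2.11 is violated.

**Case A:** $(3,7)$ lies in a zero direction, so that $\Lambda\ge8$.

If the vertex is common to both edges, then $7\delta=A+3$ and $\Lambda\ge19$. So $C\ge10$ and $W\ge19$.

Otherwise $C\ge7$. For $e=7$ the new type is $(2,7)$, and for $e=1$ we have $h\ge8$. In both cases Lemma 2.10 gives $W\ge30$, and $W^2K>\frac92$.

(In this subsection we apply Proposition 2.11 with $c=1$ unless stated otherwise. It holds for any level with $W>0$.)

**Case B:** $\Lambda=3A-7$ with $A=5$ or $6$. The two vertices are different, so $W\ge5\Lambda\ge40$. Hence $W^2K>15$.

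**Case C:** $A=4$ and $\Lambda=5$. Here $\delta\in\{1,5\}$, the non-major directions have $|S|\in\{1,5\}$, and $K>\frac8{975}$.

If all vertices have $\delta=1$, the new types are among $(1,3)$ and $(2,7)$. At the critical level we then have $\Xi\ge1600$, so $\Xi K>11$.

If a separate vertex above $(3,7)$ has $q=7$, then $W\ge50$ and $W^2K>15$.

In the remaining cases $W\ge30$, and we include the term $i=1$ in $K$:

| new state | $C\ge$ | $t_2\le$ | $900K>$ | $\frac32(10-C)\le$ |
|---|---|---|---|---|
| $(9,7)$ | 4 | 1/5 | 9.9 | 9 |
| $(4,3),(4,3)$ | 3 | 1/5 | 10.9 | 10.5 |
| $(4,3),(1,3)$ | 4 | 1/2 | 9.1 | 9 |

## 6. Maps with a leaf of type $(1,S)$

We again let $t_c$ be the critical level. While a state contains an edge with $k=1$, the next level has $\omega=\tau-1>0$ and is not critical. By Lemma 2.6(d), a vertex whose only major edge is $(1,S)$ has $\omega=u+1/\delta$. For $S=2$ we get $\omega=1/\delta$ with $\delta$ odd.

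**6.I. All leaves have $k=1$.** Here $M_0\le8$ and $N\le12$. We denote such a state by the list of its numbers $S$. There are two kinds of vertices.

- There are $j$ edges $(1,S)$ in nonzero directions, and the zero direction is empty. Then $jS=s(1+u\delta)$, $\Lambda=s\delta$ and $k'=je/s$.
- There is an edge $(1,S_0)$ in the zero direction, and there are $j$ edges $(1,\delta S_0)$. Then $S_0(1+j\delta)=u\Lambda$ and $k'=ue/S_0$.

Using $\gcd(A,\delta)=1$, $h\ge2$ and $qe\le D$, we find that $k'\ge2$ only in these cases:

| edges | 2, 2 | 3, 3 | 4, 4 | 4, 4 | 2, 2, 2 | 2, 2, 2, 2 | 2, 6 |
|---|---|---|---|---|---|---|---|
| new type | (2,3) | (2,3) | (2,3) | (2,6) | (3,4) | (4,5) | (2,6) |
| $\omega$ | 2/3 | 3/5 | 4/7 | 2/3 | 2/5 | 2/7 | 3/2 |

A single edge cannot have $\omega=\frac23$ or $\frac25$. So the first state containing an edge with $k\ge2$ is one edge from this table, or twice $(2,3)$. Lemmas 2.15 and 5.1 give $\Xi\ge441$.

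We have $t_1\le\frac53$, unless the leaves are $\{3,3\}$, $\{4,4\}$ or $\{2,6\}$. In those cases $t_1\le\frac52$.

If $M_0\le6$, it follows that $K>\frac1{36}$, and so $\Xi K>10$.

If $M_0=8$, then $\{m,n\}=\{2,3\}$ and $N=12$. The single edge $(2,3)$ is now reached only with $L_i\ge6$, so $\Xi\ge900$ in all cases. For $t_1\le\frac53$ we have $K>\frac{13}{924}$. Otherwise the first transition is $\{4,4\}\to\{2,2\}$ with $t_1=\frac73$, or $\{2,6\}\to(2,6)$ with $t_1=\frac52$. Then the term $i=1$ is at least $\frac1{30}$, and $K>0.03$. In each case $\Xi K>10$.

**6.II. Some leaf has $k\ge2$.** Its type $(k,S)$ is one of $(2,3)$, $(2,6)$, $(3,7)$, $(5,8)$, $(3,5)$, $(3,4)$.

By Lemma 2.16, only $(2,6)$ and $(3,7)$ could cross the first level or meet it in a nonzero direction, and then $h$ would be even. In these cases the only other leaf is $(1,2)$. By (2.3) it cannot share their vertex, and on its own it requires $h$ odd.

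So $(k,S)$ lies in a zero direction, together with $j\ge1$ edges $(1,S_1)$. This gives
$$\delta S=(k-1)\Lambda+kS_1,\qquad\Lambda\mid S+jS_1.$$
For the leaves of Lemma 2.8, the solutions with $\gcd(A,\delta)=1$ and $h\ge2$ have $j=1$. They are:

| edges | $\omega$ | new type |
|---|---|---|
| $(3,5),(1,2)$ | 2/7 | $(1,2)$ |
| $(2,3),(1,2)$ | 2/5 | $(1,2)$ |
| $(2,3),(1,4)$ | 4/7 | $(1,2)$ |
| $(2,3),(1,6)$ | 2/3 | $(3,6)$ |

In the first three rows, the remaining leaves could only be one edge $(2,3)$, one edge with $k=1$, or two edges $(1,2)$. None of these has a vertex with the given $\omega$. So the new state is the single edge $(1,2)$, which is impossible.

In the last row $N=13$, $L_1=3$ and $t_2<\frac13$. Therefore $\Xi\ge576$ and
$$K>\tfrac5{108}+\tfrac2{135}-\tfrac1{26}>0.022.$$
Thus $\Xi K>11$, contrary to (2.14). Main Theorem is proved. ∎
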